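\documentclass[twoside,10pt]{article}
\usepackage[hmargin=0.9in,height=9.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\no{\smallskip\noindent}
\def\eop{\hfill$\Box$\medskip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Unique Continuation for L\'evy Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
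\maketitle

\begin{abstract}
For an arbitrary L\'evy process $X$ in $\R^d$ and a single time $t>0$, we prove that $g$ is determined by the values of $P_tg=\E[g(\cdot+X_t)]$ on any open set if and only if every one-dimensional projection of $X$ has infinite variation. More precisely, the support of $P_tg$ is invariant under the orthogonal complement of the finite-variation directions, and every open set with this invariance is the positivity set of some $P_tg$. On the line, open sets may be replaced by sets of positive measure when the L\'evy measure is unimodal, but not in general.
\end{abstract}

\section{Introduction}

Let $d\in\N$ and let $X$ be a L\'evy process in $\R^d$ with triplet $(\ell,Q,\nu)$. The function $u(t,x)=P_tg(x):=\E[g(x+X_t)]$ is the mild solution of
\begin{equation}\label{PIDE}
\partial_tu=\ell\cdot\nabla u+\tfrac12\,{\rm tr}(QD^2u)+\int\big[u(t,x+y)-u(t,x)-\one_{\{|y|\le1\}}\,y\cdot\nabla u(t,x)\big]\nu(dy),\qquad u(0,\cdot)=g.
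\end{equation}
We ask for which processes one snapshot of $u$, taken on an arbitrarily small region, determines the data:
\begin{equation}\tag{UC}
P_tg=0\ \hbox{ a.e.\ on a nonempty open set}\quad\Longrightarrow\quad g=0\ \hbox{ a.e.}
\end{equation}
In control theory, (UC) is dual to approximate controllability of \eqref{PIDE} by one localized impulse. In statistics, it says that the location family generated by $X_t$ remains boundedly complete when the parameter is confined to an open set.

For Brownian motion (UC) holds because $P_tg$ is real analytic. Analyticity can be weakened to quasi-analyticity. Alphonse and Martin \cite{AM} used this for radial multipliers $F(|D|)$ such that $\sup_r r^ke^{-F(r)}$ is a quasi-analytic sequence, which covers symbols as small as $|\xi|/\log|\xi|$; see also \cite{JM}. Such conditions require the symbol to be almost linear in size at high frequencies, and a general L\'evy exponent need not even tend to infinity.

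Berger and Schilling \cite{BS} recently studied unique continuation in the whole class of L\'evy operators. They characterized it for the generator and the resolvent, in the form ``$u=Au=0$ on an open set implies $u=0$''. For the semigroup, observed at all times, they showed that the property of the generator is sufficient, and pointed out that Brownian motion shows it is not necessary. To our knowledge no necessary and sufficient condition for (UC) has been known, even for $d=1$.

Theorem \ref{thm_main} settles this question with no assumption on $(\ell,Q,\nu)$. Let $\cV$ be the orthogonal complement of the vectors $\theta$ for which $\theta\cdot X$ has finite variation. We show that $\supp P_tg$ is always a union of translates of $\cV$, and that every open union of translates of $\cV$ equals $\{P_tg\ne0\}$ for some $g$. Hence (UC) holds exactly when $\cV=\R^d$ (Corollary \ref{cor_UC}). For L\'evy-driven Ornstein--Uhlenbeck semigroups the criterion becomes a Kalman rank condition (Corollary \ref{cor_OU}).

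To prove the invariance, we first show that infinite variation makes the exponent large on a sequence of dyadic frequency windows (Lemma \ref{lem_window}). We then touch $\supp P_tg$ from outside by a sphere and push $P_tg$ forward to the line by a quadratic function. The Fourier transform of the resulting measure is small on a sequence of horizontal segments in the upper half-plane, and a minimum principle forces $P_tg$ to vanish across the sphere (Proposition \ref{prop_local}). The converse rests on an infinite convolution (Proposition \ref{prop_bump}).

In Section \ref{sec_measure} we replace open sets by sets of positive measure, for $d=1$. The criterion is unchanged for unimodal L\'evy measures (Theorem \ref{thm_unimodal}). However, Theorem \ref{thm_counter} gives a process of infinite variation, with absolutely continuous laws, for which a nonzero $P_1g$ vanishes on a Cantor set of positive measure.

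\no{\bf Main Contributions.}

Property (UC) is not a consequence of smoothing. Take $d=1$ and $\nu=\sum_na_n^{-1}\delta_{a_n}$ with $a_n=2^{-3^n}$, and $Q=0$. The exponent $\psi$ satisfies $\re\psi(2\pi/a_n)\to0$, so no $X_t$ has a density. Yet $\int|y|\,\nu(dy)=\infty$, and (UC) holds. Our proof therefore uses no decay of $e^{-t\psi}$ outside the windows of Lemma \ref{lem_window}, which may be arbitrarily sparse.

A second difficulty appears for $d\ge2$. Different directions may accumulate their variation on unrelated scales, and $\theta\cdot X$ may owe its infinite variation to jumps that are almost orthogonal to $\theta$. So there need be no windows around a given normal $\theta$. We work modulo the largest subspace that leaves $\supp P_tg$ invariant, and find windows in the quotient.

Finally, the counterexample of Theorem \ref{thm_counter} separates continuation from open sets and continuation from sets of positive measure inside the class of L\'evy semigroups. It uses jumps with distinct prime denominators, which act on independent coordinates of the circle.

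\no{\bf Relevant Literature.}

\no 1) The uniqueness theorems behind our arguments go back to Ingham \cite{In}, Levinson, Beurling and de Branges \cite{dB}; see \cite[Chapter VII]{Ko}. For $d=1$, our sufficiency proof is close in spirit to de Branges' theorem for non-monotone weights. Proposition \ref{prop_bump} adapts Ingham's construction. Lemma \ref{lem_half} is a form of Beurling's minimum principle \cite{Be}, and Lemma \ref{lem_Beurling} is his theorem on sets of positive measure. Kargaev's example, also presented in \cite[Chapter VII]{Ko}, shows that Beurling's gap theorem does not extend to such sets; Theorem \ref{thm_counter} is a phenomenon of the same kind.

\no 2) The use of exterior normals is due to Bony \cite{Bo}. The reduction to one variable through a convex phase follows H\"ormander's treatment of Holmgren's theorem \cite{Ho}. The subspace of finite-variation directions is familiar from support and small deviation problems \cite{Si}. In Lemma \ref{lem_step} we approximate a function of a concentrated sum by a polynomial of low degree, an idea used for probabilistic polynomials in \cite{AW}.

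\no 3) Unique continuation for the fractional Laplacian goes back to Riesz \cite{Ri}; see also \cite{FF}. Mattner \cite{Ma} gave a sufficient condition for completeness of location families, which covers symmetric stable laws. For Ornstein--Uhlenbeck semigroups under a rank condition, see \cite{PZ} on densities and \cite{AB,Zh} on smoothing and observability with stable or Gaussian noise.

\no 4) Densities of solutions to Brownian backward SDEs were obtained under sign conditions in \cite{AK,MPR}. Bourguin and Schwarz \cite{BoS} recently replaced those conditions by unique continuation from sets of positive measure. Corollary \ref{cor_density} and Theorem \ref{thm_counter} address the case of L\'evy noise and zero generator. We do not treat nonlinear generators.

\smallskip
The remainder of this section fixes notation. Section \ref{sec_main} states the main theorem and its corollaries, and Section \ref{sec_tools} states the three results from which it follows. Section \ref{sec_measure} concerns sets of positive measure. All proofs are in Section \ref{sec_proofs}, apart from three lemmas of classical analysis, which are proved in the Appendix.

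\subsection{Notation and Preliminaries}

We write $\E[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$, so that
\begin{equation}\label{repsi}
\re\psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int(1-\cos\xi\cdot y)\,\nu(dy).
\end{equation}
Our Fourier transform is $\widehat h(\xi)=\int e^{-i\xi\cdot x}h(x)dx$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm, $|E|$ is Lebesgue measure, and $\supp$ is the support in the sense of distributions. We also use:

\no$\bullet$ $C_0$, the continuous functions that vanish at infinity;

\no$\bullet$ $\|h\|_*:=\|(1+|x|)^{2d}h\|_2$;

\no$\bullet$ $\cD$, the Schwartz functions whose Fourier transforms have compact support.

\smallskip
The class $\cD$ is dense in the Schwartz space. It contains strictly positive functions with spectrum in the unit ball, namely $\beta_0^2*e^{-|x|^2}$ for a real nonzero $\beta_0\in\cD$ with small spectrum. When a subspace $\cH\subset\R^d$ has been fixed, we write $x=x'+x''$ with $x'\in\cH$ and $x''\in\cH^\perp$. Positive constants $C,c$ may change from line to line.

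\subsection{Directions of Infinite Variation}

Define the subspaces
\[
\cN:=\Big\{\theta\in\R^d:\ Q\theta=0,\ \int1\wedge|\theta\cdot y|\ \nu(dy)<\infty\Big\},\qquad \cV:=\cN^\perp .
\]
By \cite[Theorem 21.9]{Sa}, $\theta\cdot X$ has finite variation on compact intervals if and only if $\theta\in\cN$. Thus $\cV=\{0\}$ means that $X$ has finite variation, and $\cV=\R^d$ means that $\theta\cdot X$ has infinite variation for every $\theta\ne0$.

\subsection{Removal of the Large Jumps}

For a finite measure $\rho$ of total mass $\|\rho\|$, set $A_\rho h(x):=\int[h(x+y)-h(x)]\rho(dy)$ and $S_\rho:=e^{A_\rho}$. This is the transition operator of a compound Poisson process at time $1$. On $L^p$, on $C_0$, and on bounded Borel or bounded continuous functions,
\begin{equation}\label{Srho}
S_{\rho+\rho'}=S_\rho S_{\rho'},\qquad\|S_\rho\|\le1,\qquad\|S_\rho^{-1}\|\le e^{2\|\rho\|}.
\end{equation}
Let $X^0$ be $X$ with its jumps of size greater than $1$ removed, and let $\psi^0$ and $P^0_t$ be its exponent and semigroup. Then $P_t=P_t^0P_t^1$, where $P^1_t:=S_\rho$ with $\rho=t\one_{\{|y|>1\}}\nu$. The variable $X^0_t$ has all moments \cite[Theorem 25.3]{Sa}. The function $\psi^0$ is smooth with polynomially bounded derivatives, and $0\le\re\psi-\re\psi^0\le2\nu(|y|>1)$.

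\begin{lem}\label{lem_pair}
Let $t>0$. The operator $P_t$ is injective on $L^p$ for every $p\in[1,\infty]$. Moreover, there is a constant $C$ such that, for $g\in L^\infty$ and $\|h\|_*<\infty$,
\begin{equation}\label{pair}
\Big|\int(P_tg)\,h\,dx\Big|\le C\,\|g\|_\infty\,\|h\|_*^{1/2}\,\big\|e^{-t\re\psi}\,\widehat h\big\|_2^{1/2}.
\end{equation}
\end{lem}

\section{Main Result}\label{sec_main}

\begin{thm}\label{thm_main}
Let $X$ be any L\'evy process in $\R^d$ and let $t>0$.

\no{\rm(1)} For all $p\in[1,\infty]$ and $g\in L^p$, we have $\supp(P_tg)+\cV=\supp(P_tg)$.

\no{\rm(2)} If $O$ is open and $O+\cV=O$, there is $g\in L^1\cap C_0$ such that $P_tg>0$ on $O$ and $P_tg=0$ outside $O$.
\end{thm}

In particular, a nonzero $P_tg$ can have compact support if and only if $X$ has finite variation. The opposite extreme answers the question of the Introduction.

\begin{cor}\label{cor_UC}
Let $t>0$, $p\in[1,\infty]$ and $q\in[1,\infty)$. The following are equivalent.

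\no{\rm(a)} For every $\theta\neq0$, the process $\theta\cdot X$ has infinite variation.

\no{\rm(b)} {\rm(UC)} holds for all $g\in L^p$.

\no{\rm(c)} For every nonempty open set $O$, the space $\{P_th:h\in C_c^\infty(O)\}$ is dense in $L^q$.
\end{cor}

\begin{rem}
Condition {\rm(a)} involves only $Q$ and the small jumps. By contrast, unique continuation for the generator requires $\nu$ to have full support \cite[Section 2]{BS}. Every process that satisfies {\rm(a)} and has bounded jumps therefore has {\rm(UC)}, although its generator has no unique continuation.
\end{rem}

Given a $d\times d$ matrix $B$, define the Ornstein--Uhlenbeck semigroup $R_tg(x):=\E\big[g\big(e^{tB}x+\int_0^te^{(t-s)B}dX_s\big)\big]$ and the subspace $\cV_B:=\cV+B\cV+\dots+B^{d-1}\cV$.

\begin{cor}\label{cor_OU}
For $t>0$ and $g\in L^\infty$, the set $\supp(R_tg)$ is invariant under translations by $\cV_B$. The operator $R_t$ has property {\rm(UC)} on $L^\infty$ if and only if $\cV_B=\R^d$.
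\end{cor}

\section{Frequency Windows and Local Continuation}\label{sec_tools}

Fix $t>0$. The first lemma is the only place where infinite variation enters the proof of Theorem \ref{thm_main} (1).

\begin{lem}\label{lem_window}
Let $\cH$ be a subspace of $\R^d$ that is not contained in $\cN$. There is a unit vector $e\in\cH$ with the following property. For every unit vector $\theta\in\cH$ with $\alpha:=|\theta\cdot e|>0$ and every $K>0$, there are a set $I\subset\N$ and numbers $\lambda_k\in[2^{k/2},2^k]$, $k\in I$, such that $\sum_{k\in I}2^{-k}\lambda_k=\infty$ and
\begin{equation}\label{window}
t\re\psi(\xi)\ge\lambda_k\quad\hbox{whenever}\quad k\in I,\quad\tau\in[2^k,2^{k+1}],\quad|\xi'-\tau\theta|\le\alpha\tau/4,\quad|\xi''|\le K .
\end{equation}
\end{lem}

These windows allow a zero set to cross any sphere at a point where the normal is not orthogonal to $e$.

\begin{prop}\label{prop_local}
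Let $\cH$, $e$ and $\theta$ be as in Lemma \ref{lem_window}, and let $\gamma>0$ and $g\in L^\infty$. If $P_tg=0$ a.e.\ on $\{x:\theta\cdot x'+\gamma|x'|^2<0\}$, then $P_tg=0$ a.e.\ on a neighborhood of the origin.
\end{prop}

In the directions of $\cN$, on the other hand, $P_tg$ can be localized as tightly as we wish.

\begin{prop}\label{prop_bump}
For every $r>0$ there is a real $g\in L^1\cap C_0$ such that $P_tg\ge0$, $P_tg(0)>0$, and $P_tg(x)=0$ whenever ${\rm dist}(x,\cV)\ge r$.
\end{prop}

\section{Continuation from Sets of Positive Measure}\label{sec_measure}

In this section $d=1$. Put $\psi_*(r):=\inf_{|\xi|\ge r}\re\psi(\xi)$. We call $\nu$ {\it unimodal} if it has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.

\begin{thm}\label{thm_unimodal}
Suppose that
\begin{equation}\label{logint}
\int_1^\infty\psi_*(r)\,r^{-2}dr=\infty .
\end{equation}
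If $t>0$, $g\in L^\infty$ and $P_tg=0$ on a set of positive measure, then $g=0$ a.e. For unimodal $\nu$, condition \eqref{logint} holds if and only if $X$ has infinite variation.
\end{thm}

For a bounded Borel function $g$ and $0<t<T$, let $Y_t:=\E[g(X_T)\,|\,X_s,\,s\le t]=P_{T-t}g(X_t)$. Recall that $X$ is {\it self-decomposable} if $\nu(dy)=k(y)|y|^{-1}dy$, with $k$ nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Stable, CGMY and variance gamma processes are of this type.

\begin{cor}\label{cor_density}
Let $X$ be self-decomposable and $0<t<T$. Then $Y_t$ has a density for every bounded Borel $g$ that is not a.e.\ constant if and only if $X$ has infinite variation.
\end{cor}

Neither statement extends to all processes of infinite variation.

\begin{thm}\label{thm_counter}
There are a symmetric real L\'evy process $X$ of infinite variation, with $X_t$ absolutely continuous for all $t>0$, and a nonconstant continuous periodic function $g$, such that $P_1g$ vanishes on a set of positive measure. One can also arrange that $0<\PP(Y_1=0)<1$ for $T=2$.
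\end{thm}

By Theorem \ref{thm_main}, this zero set is nowhere dense. We obtain it by iterating the next lemma on the circle $\T=\R/\Z$. It adds a unit of variation to the L\'evy measure at an arbitrarily small cost to the zero set.

\begin{lem}\label{lem_step}
Let $w\in C(\T)$ be real and vanish on a finite union $E$ of closed arcs, and let $\e\in(0,1)$. There are a symmetric finite measure $\rho$ on $[-1,1]\setminus\{0\}$, a real $\widetilde w\in C(\T)$, and a finite union $\widetilde E\subset E$ of closed arcs such that

\no{\rm(i)} $\int|y|\rho(dy)\ge1$, $\int y^2\rho(dy)\le\e$, and the absolutely continuous part of $\rho$ has mass $1$;

\no{\rm(ii)} $\|\widetilde w-w\|_\infty\le\e$, $|E\setminus\widetilde E|\le\e$, and $S_\rho\widetilde w=0$ on $\widetilde E$.
\end{lem}

We do not know a necessary and sufficient condition for continuation from sets of positive measure that covers every L\'evy measure.

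\section{Proofs}\label{sec_proofs}

\no{\bf Proof of Lemma \ref{lem_pair}:}
Set $h^0(x):=\E[h(x-X_t^0)]$. Then $\int(P_tg)h\,dx=\int(P_t^1g)h^0dx$ and $\widehat{h^0}(\xi)=e^{-t\psi^0(-\xi)}\widehat h(\xi)$. This multiplier is smooth and has no zeros, so $h\mapsto h^0$ maps $\cD$ onto $\cD$. Hence $P_tg=0$ implies $P_t^1g=0$, and then $g=0$ by \eqref{Srho}.

Two applications of the Cauchy--Schwarz inequality give
\[
\|h^0\|_1\le C\|(1+|x|)^dh^0\|_2\le C\|h^0\|_*^{1/2}\|h^0\|_2^{1/2}.
\]
By Minkowski's inequality, $\|h^0\|_*\le\E[(1+|X^0_t|)^{2d}]\,\|h\|_*$. By Plancherel's theorem, $\|h^0\|_2\le C\|e^{-t\re\psi}\widehat h\|_2$. This proves \eqref{pair}. \eop

\no{\bf Proof of Lemma \ref{lem_window}:}
{\bf 1)} Suppose that $Q$ does not vanish on $\cH$. Let $e$ be a unit eigenvector, with eigenvalue $q>0$, of the restriction of the form $\xi\cdot Q\xi$ to $\cH$. For $\xi$ as in \eqref{window},
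\[
|Q^{1/2}\xi|\ge\sqrt q\,|\xi'\cdot e|-\|Q^{1/2}\|K\ge\tfrac34\sqrt q\,\alpha\tau-\|Q^{1/2}\|K .
\]
By \eqref{repsi}, we may take $\lambda_k=2^k$ for all large $k$.

\no{\bf 2)} Suppose that $Q$ vanishes on $\cH$. Since $\cH\not\subset\cN$, we have $\int_{|y|\le1}|y'|\,\nu(dy)=\infty$. Consider the image of $\one_{\{|y|\le1,\,y'\neq0\}}|y'|\,\nu(dy)$ under $y\mapsto y'/|y'|$. It is an infinite measure on the unit sphere of $\cH$. By compactness, some point $e$ of that sphere has only neighborhoods of infinite measure. Given $\theta$ and $K$, define for $k\ge0$
\[
D_k:=\Big\{y:\ |y|\le1\wedge\frac{\alpha}{8K},\quad2^{-k-1}<|y'|\le2^{-k},\quad\Big|\frac{y'}{|y'|}-e\Big|\le\frac\alpha4\Big\}.
\]
As $\nu$ is finite away from the origin, $\nu(D_k)<\infty$ for each $k$ and $\sum_k2^{-k}\nu(D_k)=\infty$.

Let $y\in D_k$, and let $\tau$ and $\xi$ satisfy the inequalities in \eqref{window}. Then $\alpha\tau/2\le|\xi'\cdot y'|/|y'|\le5\tau/4$ and $1/2\le\tau|y'|\le2$, while $|\xi''\cdot y''|\le\alpha/8$. Therefore
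\[
\alpha/8\le|\xi\cdot y|\le21/8<\pi .
\]
By \eqref{repsi}, $t\re\psi(\xi)\ge\lambda_k:=2^k\wedge\big[t(1-\cos\frac\alpha8)\,\nu(D_k)\big]$. The series $\sum_k2^{-k}\lambda_k$ diverges, and the terms with $\lambda_k<2^{k/2}$ have a finite sum. So $I:=\{k\ge1:\lambda_k\ge2^{k/2}\}$ has the required properties. \eop

\no{\bf Proof of Proposition \ref{prop_local}:}
Set $u:=P_tg$, $n:=\dim\cH$, $\alpha:=|\theta\cdot e|$, and
\[
\phi(x'):=\theta\cdot x'+2\gamma|x'|^2,\qquad r:=\frac{\alpha}{128\gamma},\qquad b:=\frac{\gamma r^2}8 .
\]
We shall show that $u=0$ a.e.\ on the open set $\{x:\phi(x')<b\}$, which contains the origin.

\no{\bf 1)} {\it We associate with $u$ a family of bounded holomorphic functions.}

Fix $\zeta\in\cH$ and a Schwartz function $\beta$ on $\cH^\perp$ whose Fourier transform is supported in $\{|\xi''|\le K\}$ for some $K>0$. If $\cH^\perp=\{0\}$, take $\beta=1$. Define
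\[
u_\beta(x'):=\int u(x'+x'')\beta(x'')dx'',\qquad v(x'):=e^{i\zeta\cdot x'-|x'|^2}u_\beta(x').
\]
Then $v$ is integrable, and the hypothesis gives
\begin{equation}\label{convex}
\phi(x')\ge\gamma|x'|^2\quad\hbox{for a.e.\ $x'$ with }v(x')\ne0 .
\end{equation}
So the image of $v(x')dx'$ under $\phi$ is a finite complex measure on $[0,\infty)$. Its Fourier transform is
\[
F(z):=\int v(x')e^{iz\phi(x')}dx',\qquad\im z\ge0 .
\]
Take $I$ and $\lambda_k$ from Lemma \ref{lem_window}. In the next two steps $k\in I$ is large and $z=\tau+i\eta$, where $\tau\in[2^k,2^{k+1}]$ and $0<\eta\le(1\wedge2r)\tau$. Constants do not depend on $k$, $\tau$ or $\eta$.

\no{\bf 2)} {\it We localize near the origin with a cutoff made of Gaussians.}

Let $\chi(x'):=(\tau/\pi)^{n/2}\int_{a\in\cH,\,|a|\le r}e^{-\tau|x'-a|^2}da$. Then $0\le\chi\le1$, and $1-\chi\le2^{n/2}e^{-\tau r^2/8}$ on $\{|x'|\le r/2\}$. For $|x'|>r/2$, \eqref{convex} gives $|ve^{iz\phi}|\le|v|e^{-2b\eta}$. Since $\eta\le2r\tau\le\tau/(2\gamma)$, we have $2b\eta\le\tau r^2/8$. Consequently,
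\begin{equation}\label{far}
\Big|\int v\,(1-\chi)\,e^{iz\phi}dx'\Big|\le Ce^{-2b\eta}.
\end{equation}
By Fubini's theorem, the remaining part of $F(z)$ is
\begin{equation}\label{near}
\int v\,\chi\,e^{iz\phi}dx'=\Big(\frac\tau\pi\Big)^{n/2}\int_{|a|\le r}\Big(\int u\,h_a\,dx\Big)da,
\end{equation}
where $h_a(x):=H_a(x')\beta(x'')$ and $H_a(x'):=\exp\big(iz\phi(x')+i\zeta\cdot x'-|x'|^2-\tau|x'-a|^2\big)$.

\no{\bf 3)} {\it Each $h_a$ is a wave packet whose frequencies are concentrated in the window \eqref{window}.}

Since $\phi\ge-1/(8\gamma)$ everywhere, $|H_a(x')|\le e^{\eta/(8\gamma)}e^{-|x'|^2}$. Thus $\|h_a\|_*\le Ce^{\eta/(8\gamma)}$. Completing the square, we find
\[
H_a(x')=H_a(x_1)\exp\big(i\xi_1\cdot(x'-x_1)-\Lambda|x'-x_1|^2\big),
\]
with
\[
\Lambda:=\tau+1+2\gamma\eta-2i\gamma\tau,\qquad x_1:=\frac{2\tau a-\eta\theta}{2\re\Lambda},\qquad\xi_1:=\tau\theta+\zeta+4\gamma\tau x_1 .
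\]
Here $|x_1|\le r+\eta/(2\tau)\le2r$. Hence $|\xi_1-\tau\theta|\le|\zeta|+\alpha\tau/16\le\alpha\tau/8$ for large $k$. Also $\tau\le\re\Lambda\le|\Lambda|\le(2+4\gamma)\tau$, so that $\re\frac1{4\Lambda}\ge c_0/\tau$ with $c_0:=\frac14(2+4\gamma)^{-2}$. The formula for the Fourier transform of a Gaussian yields
\[
|\widehat{H_a}(\xi')|\le Ce^{\eta/(8\gamma)}\,\tau^{-n/2}\exp\big(-c_0|\xi'-\xi_1|^2/\tau\big).
\]
On the part of $\supp\widehat{h_a}$ where $|\xi'-\tau\theta|\le\alpha\tau/4$, we use \eqref{window}. On the rest, $|\xi'-\xi_1|\ge\alpha\tau/8$. As $\lambda_k\le\tau$, it follows that
\[
\big\|e^{-t\re\psi}\,\widehat{h_a}\big\|_2\le Ce^{\eta/(8\gamma)}\big(e^{-\lambda_k}+e^{-c_0\alpha^2\tau/128}\big)\le Ce^{\eta/(8\gamma)-2c_1\lambda_k},
\]
where $2c_1:=1\wedge(c_0\alpha^2/128)$. Inserting this in \eqref{pair} and using \eqref{far} and \eqref{near}, we obtain
\begin{equation}\label{Fbound}
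|F(\tau+i\eta)|\le Ce^{-2b\eta}+C\tau^{n/2}e^{\eta/(8\gamma)-c_1\lambda_k}.
\end{equation}

\no{\bf 4)} {\it We choose $\eta$ and apply the minimum principle.}

Let $\eta_k:=\kappa\lambda_k$, where $\kappa:=\min\big\{1,\,2r,\,c_1/(2b+\frac1{8\gamma})\big\}$. For $\eta=\eta_k$, the right side of \eqref{Fbound} is at most $C\tau^{n/2}e^{-2b\eta_k}$. Because $\eta_k\ge\kappa2^{k/2}$, this gives
\[
|F(\tau+i\eta_k)|\le e^{-b\eta_k}\qquad\hbox{for all large $k\in I$ and all }\tau\in[2^k,2^{k+1}].
\]
Since $\sum_{k\in I}2^{-k}\eta_k=\infty$, Lemma \ref{lem_half} shows that $\int_{\{\phi<b\}}v\,dx'=0$.

The number $b$ does not depend on $\zeta$ or $\beta$. Letting $\zeta$ vary, we see that $\one_{\{\phi<b\}}e^{-|x'|^2}u_\beta$ has zero Fourier transform. So $u_\beta=0$ a.e.\ on $\{\phi<b\}$. The admissible functions $\beta$ are dense in $L^1(\cH^\perp)$, and therefore $u=0$ a.e.\ on $\{x:\phi(x')<b\}$. \eop

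\no{\bf Proof of Proposition \ref{prop_bump}:}
Take $\cH=\cN$, so that $|x'|={\rm dist}(x,\cV)$. Let $\beta$ be a strictly positive function of class $\cD$ on $\cV$. A factor defined on a zero-dimensional space is understood to be $1$.

For $\xi'\in\cN$, \eqref{repsi} gives $\re\psi(\xi')\le\omega(|\xi'|)$, where $\omega(s):=\int2\wedge(s^2|y'|^2)\,\nu(dy)$ is nondecreasing. By the definition of $\cN$,
\[
\sum_{k\ge1}2^{-k}\omega(2^{k+1})\le C\int1\wedge|y'|\ \nu(dy)<\infty .
\]
Let $\varphi$ be the characteristic function of the uniform law on the unit ball of $\cN$. Choose $c>0$ with $|\varphi|\le e^{-c}$ on $\{|\xi'|\ge1\}$, and put $n_k:=\lceil(2t\omega(2^{k+1})+k^2)/c\rceil$. Choose $k_0$ with $(2d+2)\sum_{k\ge k_0}n_k2^{-k}<r$. Then
\[
\Phi(\xi'):=\prod_{k\ge k_0}\varphi(2^{-k}\xi')^{n_k}
\]
is the characteristic function of a symmetric law supported in the ball of radius $\sum_{k\ge k_0}n_k2^{-k}$. In particular, $\Phi$ is real and all its derivatives are bounded. Keeping only the $k$-th factor, we get
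\begin{equation}\label{Phi}
|\Phi(\xi')|\le e^{-k^2-2t\re\psi(\xi')}\qquad\hbox{for }2^k\le|\xi'|<2^{k+1},\ k\ge k_0 .
\end{equation}
Hence $\Phi^{2d+2}\ge0$ is the Fourier transform of a smooth probability density $u_0$ on $\cN$, with $u_0(0)>0$ and $\supp u_0\subset\{|x'|<r\}$. Set $u(x):=u_0(x')\beta(x'')$.

The derivatives of $\Phi^{2d+2}$ of order at most $d+1$ are $O(|\Phi|)$. By \eqref{repsi}, $\re\psi(\xi)\le2\re\psi(\xi')+2\re\psi(\xi'')$, and $\xi''$ stays bounded on $\supp\widehat u$. So \eqref{Phi} shows that $e^{t\psi^0}\widehat u$ and its derivatives up to order $d+1$ decay faster than any power. Thus $e^{t\psi^0}\widehat u=\widehat{g_0}$ for a real continuous function $g_0$ that is $O((1+|x|)^{-d-1})$, and $P_t^0g_0=u$. By \eqref{Srho}, $g:=(P_t^1)^{-1}g_0$ belongs to $L^1\cap C_0$, and $P_tg=u$. \eop

\no{\bf Proof of Theorem \ref{thm_main}:}
{\bf 1)} Let $g\in L^\infty$ and $\Sigma:=\supp(P_tg)$. The set $\cW:=\{w\in\R^d:\Sigma+\R w=\Sigma\}$ is a subspace. With $\cH:=\cW^\perp$ and $\Sigma':=\Sigma\cap\cH$, we have $\Sigma=\Sigma'+\cW$.

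Suppose that $\cV\not\subset\cW$. Then $\cH\not\subset\cN$, and Lemma \ref{lem_window} provides a unit vector $e\in\cH$. Since $e\notin\cW$, we have $\Sigma'+\R e\ne\Sigma'$. Lemma \ref{lem_normal} gives $x_*\in\Sigma'$, $\gamma>0$, and a unit vector $\theta\in\cH$ with $\theta\cdot e\neq0$, such that
\[
\Sigma\subset\big\{x:\theta\cdot(x'-x_*)+\gamma|x'-x_*|^2\ge0\big\}.
\]
Proposition \ref{prop_local}, applied to $g(\cdot+x_*)$, shows that $P_tg$ vanishes near $x_*$. This contradicts $x_*\in\Sigma$. Hence $\cV\subset\cW$.

Now let $g\in L^p$ with $p<\infty$, and suppose that $P_tg=0$ on a ball $B(x,2r)$. Let $\varrho$ be a mollifier supported in $B(0,r)$. Then $g*\varrho\in L^\infty$, and $P_t(g*\varrho)=(P_tg)*\varrho$ vanishes on $B(x,r)$. By the bounded case it vanishes on $B(x,r)+\cV$. Letting $\varrho$ tend to $\delta_0$ proves (1).

\no{\bf 2)} Let $a\in O$. Since $O+\cV=O$, a translate of a function from Proposition \ref{prop_bump} gives $g_a\in L^1\cap C_0$ with $P_tg_a\ge0$ and $a\in\{P_tg_a>0\}\subset O$. Countably many of these open sets, indexed by $a_j$, cover $O$. The function
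\[
g:=\sum_j2^{-j}\big(\|g_{a_j}\|_1+\|g_{a_j}\|_\infty\big)^{-1}g_{a_j}
\]
has the properties in (2). \eop

\no{\bf Proof of Corollary \ref{cor_UC}:}
Condition (a) says that $\cV=\R^d$. It implies (b) by Theorem \ref{thm_main} (1) and the injectivity of $P_t$. If $\cV\ne\R^d$, apply Theorem \ref{thm_main} (2) to $O=\{x:{\rm dist}(x,\cV)<1\}$. This gives a counterexample to (UC) that lies in every $L^p$. By the Hahn--Banach theorem, (c) is equivalent to (UC) for the adjoint of $P_t$ on the dual of $L^q$. That adjoint is the transition operator of $-X$, which has the same subspace $\cV$. \eop

\no{\bf Proof of Corollary \ref{cor_OU}:}
The law of $\int_0^te^{(t-s)B}dX_s$ is infinitely divisible. Its Gaussian covariance is $\int_0^te^{sB}Qe^{sB^T}ds$, and its L\'evy measure is $\int_0^t\nu\circ(e^{sB})^{-1}ds$ away from the origin; see \cite{SY}. Let $\widetilde X$ be the L\'evy process with this law at time $1$. Then $R_tg(x)=\widetilde P_1g(e^{tB}x)$.

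If $\theta\in\widetilde\cN$, Tonelli's theorem gives $e^{sB^T}\theta\in\cN$ for a.e.\ $s\in[0,t]$, and hence for every $s\in[0,t]$. The converse also holds, because $\int1\wedge|\vartheta\cdot y|\,\nu(dy)$ is bounded for $\vartheta$ in bounded subsets of $\cN$. So $\theta\in\widetilde\cN$ if and only if $(B^T)^j\theta\in\cN$ for all $j\ge0$. By the Cayley--Hamilton theorem, $\widetilde\cV=\cV_B$ and $e^{tB}\cV_B=\cV_B$. It remains to apply Theorem \ref{thm_main} and Corollary \ref{cor_UC} to $\widetilde X$. \eop

\no{\bf Proof of Theorem \ref{thm_unimodal}:}
{\bf 1)} Let $\beta\in\cD$ be strictly positive with $\supp\widehat\beta\subset[-1,1]$, and set $f:=\beta P_tg\in L^2$. We may assume that $\|f\|_2\le1$. Let $k\ge1$, and let $\|h\|_2\le1$ with $\widehat h=0$ on $[-2^k,2^k]$. Then $\|\beta h\|_*\le C$, and $\widehat{\beta h}=0$ on $(-2^{k-1},2^{k-1})$. By \eqref{pair},
\[
\Big|\int fh\,dx\Big|\le Ce^{-t\psi_*(2^{k-1})/2}.
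\]
In the notation of Lemma \ref{lem_Beurling}, this says that $\e_k\le Ce^{-t\psi_*(2^{k-1})/2}$. Since $\psi_*$ is nondecreasing, \eqref{logint} gives $\sum_k2^{-k}\log(1/\e_k)=\infty$. Hence $f=0$, and $g=0$ by Lemma \ref{lem_pair}.

\no{\bf 2)} Let $\nu$ be unimodal and $\xi\ne0$. On each half-line, the successive half-waves of $\cos\xi y$ in $\{|y|>\pi/(2|\xi|)\}$ contribute an alternating series with nonincreasing terms, whose first term is nonpositive. So $\int_{|y|>\pi/(2|\xi|)}\cos(\xi y)\,\nu(dy)\le0$, and therefore
\begin{equation}\label{tail}
\psi_*(r)\ge\tfrac12Qr^2+\nu\big(|y|>\tfrac\pi{2r}\big).
\end{equation}
Moreover, $\int_1^\infty\nu(|y|>\frac\pi{2r})\,r^{-2}dr=\frac2\pi\int(|y|\wedge\frac\pi2)\,\nu(dy)$. Thus infinite variation implies \eqref{logint}. The converse follows from Step 1 and Corollary \ref{cor_UC}. \eop

\no{\bf Proof of Corollary \ref{cor_density}:}
If $X$ has finite variation, choose a bounded open interval $O$ with $\PP(X_t\in O)<1$. Theorem \ref{thm_main} (2), applied at time $T-t$, gives a nonzero $g\in C_0$ with $\PP(Y_t=0)>0$.

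Let $X$ have infinite variation. Then $Q>0$ or $k(0-)+k(0+)=\infty$. As $\nu$ is unimodal, \eqref{logint} holds, and \eqref{tail} gives $\psi_*(r)/\log r\to\infty$. So $e^{-s\psi^0}$ is a Schwartz function for each $s>0$. Consequently $X_t$ has a density, and with $s:=(T-t)/2$ the function $g_1:=P_sg$ has bounded continuous derivatives.

By Lemma \ref{lem_pair}, $g_1$ is not constant. The $C^1$ function $u:=P_{T-t}g$ satisfies $u'=P_s(g_1')$, so $u'\ne0$ a.e.\ by Theorem \ref{thm_unimodal}. Preimages of null sets under $u$ are therefore null, and $Y_t=u(X_t)$ has a density. \eop

\no{\bf Proof of Lemma \ref{lem_step}:}
For $H\subset\T$, write $H^\delta:=\{x:[x-\delta,x+\delta]\subset H\}$. Fix $\delta\in(0,1/8)$ with $|E\setminus E^{4\delta}|\le\e/3$. Let $M$ be a large integer; constants below depend only on $w$ and $\delta$. Choose distinct primes $p_1,\dots,p_M>M$, and set
\[
y_j:=\frac{\lceil p_j/M\rceil}{p_j}\in\Big[\frac1M,\frac2M\Big],\qquad\rho_j:=\frac{\delta_{y_j}+\delta_{-y_j}}2,\qquad\rho_0:=\sum_{j=1}^M\rho_j,\qquad S:=S_{\rho_0}.
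\]
Then $\int|y|\rho_0(dy)\ge1$, $\int y^2\rho_0(dy)\le4/M$ and $\|S^{-1}\|\le e^{2M}$.

\no{\bf 1)} {\it We reduce the problem to cancelling an exponentially small trigonometric polynomial.}

We have $Sh(x)=\E[h(x+J)]$, where $J$ is compound Poisson and
\[
\E[e^{sJ}]=\exp\sum_j(\cosh sy_j-1)\le e^{4s^2/M}\qquad\hbox{for }|s|\le M/2 .
\]
Taking $s=\pm\delta M/8$ gives $\PP(|J|>\delta)\le2e^{-\delta^2M/16}$. Let $k_M$ be the probability density on $\T$ proportional to $\cos^{2M^2}(\pi x)$. It is a trigonometric polynomial of degree $M^2$, and its mass outside $[-\delta,\delta]$ is at most $Ce^{-cM^2}$. Define
\[
w_1:=k_M*w,\qquad v:=Sw_1,\qquad\chi:=k_M*\one_{E^{3\delta}},\qquad f:=v\chi .
\]
Then $w_1\to w$ uniformly as $M\to\infty$. Since $w=0$ on $E$, we have $|v|\le Ce^{-cM}$ on $E^{2\delta}$. Also $\chi\le Ce^{-cM^2}$ outside $E^{2\delta}$, and $1-\chi\le Ce^{-cM^2}$ on $E^{4\delta}$. Therefore
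\begin{equation}\label{fsmall}
f(x)=\sum_{|l|\le2M^2}a_le^{2\pi ilx},\qquad|a_l|\le\|f\|_\infty\le Ce^{-cM},\qquad|v-f|\le Ce^{-cM^2}\ \hbox{ on }E^{4\delta}.
\end{equation}
The bound $\|S^{-1}\|\le e^{2M}$ is too weak to make $S^{-1}f$ small, so we first modify $f$ on a small set.

\no{\bf 2)} {\it On most of $\T$, each character in \eqref{fsmall} is very close to a function whose preimage under $S$ has norm $e^{o(M)}$.}

Let $N:=p_1\cdots p_M$. By the Chinese remainder theorem, each $x\in\T$ has a unique representation
\[
x=x_0+x_1+\dots+x_M,\qquad x_0\in[0,1/N),\quad x_j\in p_j^{-1}\Z/\Z .
\]
Under Lebesgue measure these coordinates are independent and uniformly distributed. Adding $\pm y_j$ changes $x_j$ only, so $S_{\rho_j}$ fixes every function that does not depend on $x_j$. By \eqref{Srho},
\begin{equation}\label{junta}
\|S^{-1}h\|_\infty\le e^{2m}\|h\|_\infty\quad\hbox{if $h$ depends only on $x_0$ and on at most $m$ other coordinates.}
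\end{equation}
As $p_j$ is odd, we can write $e^{2\pi ilx_j}=e^{i\vartheta_{l,j}}$ with $\vartheta_{l,j}\in(-\pi,\pi)$. This is an odd function of $x_j$, so it has mean zero. Let
\[
R_l:=\sum_{j=1}^M\vartheta_{l,j},\qquad G:=\big\{x:\ |R_l(x)|\le M^{3/4}\ \hbox{ for all }|l|\le2M^2\big\}.
\]
The set $G$ is a finite union of arcs. By Hoeffding's inequality, $|\T\setminus G|\le2(4M^2+1)e^{-\sqrt M/(2\pi^2)}$, which tends to $0$.

We have $e^{2\pi ilx}=e^{2\pi ilx_0}e^{iR_l}$. Put $D:=\lceil M/\sqrt{\log M}\,\rceil$ and
\[
q_l:=e^{2\pi ilx_0}\sum_{m<D}\frac{(iR_l)^m}{m!}.
\]
For large $M$, Taylor's formula gives, on $G$,
\begin{equation}\label{taylor}
|e^{2\pi ilx}-q_l|\le\Big(\frac{eM^{3/4}}D\Big)^D\le M^{-D/5}\le e^{-3M}.
\end{equation}
The function $e^{2\pi ilx_0}R_l^m$ is a sum of $M^m$ terms. Each is bounded by $\pi^m$ and is of the kind described in \eqref{junta}. Hence
\begin{equation}\label{cheap}
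\|S^{-1}q_l\|_\infty\le\sum_{m<D}\frac{(\pi e^2M)^m}{m!}\le\Big(\frac{\pi e^3M}D\Big)^D=e^{o(M)},
\end{equation}
uniformly in $l$.

\no{\bf 3)} {\it We cancel $v$ exactly, and then restore continuity.}

Define
\[
f_1:=\re\sum_{|l|\le2M^2}a_lq_l,\qquad H:=G\cap E^{4\delta},\qquad f_2:=(v-f_1)\one_H .
\]
By \eqref{fsmall} and \eqref{cheap}, $\|S^{-1}f_1\|_\infty\le CM^2e^{-cM+o(M)}\to0$. By \eqref{fsmall} and \eqref{taylor},
\[
\|S^{-1}f_2\|_\infty\le Ce^{2M}\big(e^{-cM^2}+M^2e^{-3M}\big)\to0 .
\]
The bounded Borel function $w_2:=w_1-S^{-1}(f_1+f_2)$ satisfies $Sw_2=0$ on $H$. Fix $M$ so large that $\|w_2-w\|_\infty\le\e/3$, $|E\setminus H|\le2\e/3$ and $4/M\le\e/2$.

Let $w_3(x)$ be the average of $w_2$ over $[x-\gamma,x+\gamma]$. Then $w_3$ is continuous, and $Sw_3=0$ on $\widetilde E:=(\overline H)^\gamma$. For small $\gamma>0$ we have $\|w_3-w\|_\infty\le2\e/3$ and $|E\setminus\widetilde E|\le\e$.

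Finally, let $\rho'$ be the uniform law on $[-\gamma',\gamma']$, and set $\rho:=\rho_0+\rho'$ and $\widetilde w:=S_{\rho'}^{-1}w_3$. Then $S_\rho\widetilde w=Sw_3$. Moreover $\|\widetilde w-w_3\|_\infty\le e^2\|A_{\rho'}w_3\|_\infty$, which tends to $0$ with $\gamma'$. So (i) and (ii) hold for small $\gamma'$. \eop

\no{\bf Proof of Theorem \ref{thm_counter}:}
Start from $\nu_0:=0$, $E_0:=[0,1/2]$, and a real $g_0\in C(\T)$ with $g_0=0$ on $E_0$ and $g_0(3/4)=1$. Suppose that $\nu_k$ is finite, $g_k\in C(\T)$, and $w:=S_{\nu_k}g_k$ vanishes on a finite union $E_k$ of closed arcs. Apply Lemma \ref{lem_step} with $\e=2^{-k-3}e^{-2\|\nu_k\|}$, and put
\[
\nu_{k+1}:=\nu_k+\rho,\qquad g_{k+1}:=S_{\nu_k}^{-1}\widetilde w,\qquad E_{k+1}:=\widetilde E .
\]
Then $S_{\nu_{k+1}}g_{k+1}=S_\rho\widetilde w$ vanishes on $E_{k+1}$, and $\|g_{k+1}-g_k\|_\infty\le2^{-k-3}$ by \eqref{Srho}.

So $g_k$ converges uniformly to some $g$ with $\|g-g_0\|_\infty\le1/4$, and $g$ is not constant. The set $E:=\bigcap_kE_k$ has measure at least $1/4$. The measure $\nu:=\lim_k\nu_k$ is symmetric and carried by $[-1,1]$, with $\int y^2\nu(dy)\le1/4$ and $\int|y|\,\nu(dy)=\infty$. Let $X$ have exponent $\psi(\xi)=\int(1-\cos\xi y)\,\nu(dy)$. It has infinite variation. The absolutely continuous part of $\nu$ is infinite, so every $X_t$ has a density \cite[Theorem 27.7]{Sa}.

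The compound Poisson laws with L\'evy measures $\nu_k$ converge weakly to the law of $X_1$. Hence, for $x\in E$,
\[
P_1g(x)=\lim_kS_{\nu_k}g(x)=\lim_kS_{\nu_k}g_k(x)=0 .
\]
By Fubini's theorem, $\int_0^1\PP\big(P_1g(a+X_1)=0\big)da\ge1/4$. After a translation of $g$ we thus have $\PP(Y_1=0)>0$. The open set $\{P_1g\ne0\}$ is nonempty by Lemma \ref{lem_pair}, and the support of $X_1$ is $\R$ \cite[Theorem 24.10]{Sa}. So $\PP(Y_1=0)<1$. \eop

\appendix
\section{Appendix}

We use the canonical factorization of bounded holomorphic functions \cite[Chapter II]{Ga} in the following form. Let $F\not\equiv0$ be holomorphic on $\{\im z>0\}$ with $|F|\le1$. Then there are $\sigma\ge0$ and a positive measure $m$ on $\{\im w\ge0\}$, with $\int(1+|w|^2)^{-1}m(dw)<\infty$, such that
\begin{equation}\label{factor}
-\log|F(z)|=\sigma\im z+\int\cK(z,w)\,m(dw).
\end{equation}
Here $\cK(z,w):=\frac1{\im w}\log\big|\frac{z-\overline w}{z-w}\big|$ if $\im w>0$, and $\cK(z,w):=2\im z/|z-w|^2$ if $w$ is real. Moreover, the boundary values of $F$ satisfy $\int(1+\tau^2)^{-1}\log|F(\tau)|\,d\tau>-\infty$.

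\begin{lem}\label{lem_half}
Let $U$ be a finite complex measure on $[0,\infty)$ and $F(z):=\int e^{izs}U(ds)$. Let $b>0$, $I\subset\N$ and $\eta_k\in(0,2^k]$, with $\sum_{k\in I}2^{-k}\eta_k=\infty$. If $|F(\tau+i\eta_k)|\le e^{-b\eta_k}$ for all $k\in I$ and $\tau\in[2^k,2^{k+1}]$, then $U$ vanishes on $[0,b)$.
\end{lem}

\no{\bf Proof:}
We may assume that $F\not\equiv0$ and $|F|\le1$. Let $z=\tau+i\eta$. The identity $|z-\overline w|^2=|z-w|^2+4\eta\im w$ gives $\cK(z,w)\le2\eta/|z-w|^2$. Also $\int_\R\log\big|\frac{z-\overline w}{z-w}\big|\,d\tau=2\pi(\eta\wedge\im w)$, so that $\int_\R\cK(\tau+i\eta,w)\,d\tau\le2\pi$ for every $w$.

Let $\Omega_k:=\{w:2^{k-1}\le|w|\le6\cdot2^k\}$. If $z=\tau+i\eta_k$ with $\tau\in[2^k,2^{k+1}]$ and $w\notin\Omega_k$, then $|z-w|\ge\frac12(2^k\vee|w|)$. Integrating \eqref{factor} over this segment yields
\[
(b-\sigma)\,2^k\eta_k\le2\pi\,m(\Omega_k)+8\cdot2^k\eta_k\int(2^k\vee|w|)^{-2}m(dw),\qquad k\in I .
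\]
The last integral tends to $0$ by dominated convergence. If $\sigma<b$, it follows that $2^{-k}\eta_k\le C4^{-k}m(\Omega_k)$ for large $k\in I$. This is impossible, since $\sum_k4^{-k}m(\Omega_k)\le C\int(1+|w|^2)^{-1}m(dw)<\infty$. Hence $\sigma\ge b$, and $|F(z)|\le e^{-b\im z}$.

Now let $h\in C_c^\infty(\R)$ be supported in $(-\infty,b']$, where $b'<b$. For $\eta\ge1$ we have $\int h\,dU=\frac1{2\pi}\int_{\im z=\eta}\widehat h(z)F(z)\,dz$, and $|\widehat h(z)|\le C|z|^{-2}e^{b'\eta}$ on that line. Letting $\eta\to\infty$ gives $\int h\,dU=0$. \eop

\begin{lem}\label{lem_normal}
Let $\Sigma$ be a closed subset of a Euclidean space, and let $e$ be a vector with $\Sigma+\R e\ne\Sigma$. There are $x_*\in\Sigma$, $\gamma>0$, and a unit vector $\theta$ with $\theta\cdot e\ne0$, such that $\theta\cdot(x-x_*)+\gamma|x-x_*|^2\ge0$ for all $x\in\Sigma$.
\end{lem}

\no{\bf Proof:}
For some $a\in\Sigma$, the locally Lipschitz function $\Delta(s):={\rm dist}(a+se,\Sigma)^2$ is not constant. So it has a nonzero derivative at some $s_0$. Let $x_*$ be a point of $\Sigma$ nearest to $a_0:=a+s_0e$. Since $\Delta(s)\le|a+se-x_*|^2$, with equality at $s_0$, we have $2(a_0-x_*)\cdot e=\Delta'(s_0)\neq0$. Put $r:=|x_*-a_0|$, $\theta:=(x_*-a_0)/r$ and $\gamma:=1/(2r)$. The required inequality is then equivalent to $|x-a_0|\ge r$. \eop

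\begin{lem}[Beurling]\label{lem_Beurling}
Let $f\in L^2(\R)$ with $\|f\|_2\le1$. Define $f_k$ by $\widehat{f_k}=\one_{[-2^k,2^k]}\widehat f$, and put $\e_k:=\|f-f_k\|_2$. If $\sum_k2^{-k}\log(1/\e_k)=\infty$ and $f$ vanishes on a set $E$ of positive measure, then $f=0$.
\end{lem}

\no{\bf Proof:}
If some $\e_k$ is zero, then $f$ is entire and the claim is clear. Otherwise, translate so that $0$ is a density point of $E$. The Poisson measures $\omega_y(ds):=\frac{y\,ds}{\pi(s^2+y^2)}$ then satisfy $\omega_y(E)\ge\kappa$ for all $y\in(0,1]$, with some $\kappa\in(0,1]$.

Let $\tau\in[2^{k+1},2^{k+2}]$ and $G(z):=e^{i\tau z}f_k(z)$. This entire function has spectrum in $[2^k,\infty)$. It is $O(e^{-2^k\im z})$ in the upper half-plane, and the Cauchy--Schwarz inequality gives $|G(iy)|\le y^{-1/2}e^{-2^ky}$ for $y>0$. Since $\int_E|G|^2\le\e_k^2$ and $\int|G|^2\le1$, subharmonicity and Jensen's inequality give
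\[
\log|G(iy)|^2+2\omega_y(E)\log\frac1{\e_k}\le\int\log\Big(|G|^2\big(\e_k^{-2}\one_E+\one_{E^c}\big)\Big)d\omega_y\le\log\frac2{\pi y}.
\]
So $|G(iy)|\le y^{-1/2}\e_k^\kappa$ for $y\le1$. By Cauchy's theorem, $\int_0^\infty G(s)e^{-s}ds=i\int_0^\infty G(iy)e^{-iy}dy$. Therefore $F(z):=\int_0^\infty e^{izs-s}f(s)\,ds$ satisfies
\[
|F(\tau)|\le3\e_k^\kappa+e^{-2^k},\qquad\tau\in[2^{k+1},2^{k+2}].
\]
The function $F$ is bounded and holomorphic in the upper half-plane, and its logarithmic integral is $-\infty$. Hence $F=0$, that is, $f=0$ on $(0,\infty)$. The same argument applies to $f(-\,\cdot)$. \eop

\begin{thebibliography}{99}\small

\bibitem{AW} J.~Alman and R.~Williams, {\it Probabilistic polynomials and Hamming nearest neighbors}, Proc.\ 56th IEEE FOCS (2015), pp.~136--150.

\bibitem{AB} P.~Alphonse and J.~Bernier, {\it Smoothing properties of fractional Ornstein--Uhlenbeck semigroups and null-controllability}, Bull.\ Sci.\ Math., 165 (2020); arXiv:1810.02629.

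\bibitem{AM} P.~Alphonse and J.~Martin, {\it Stabilization and approximate null-controllability for a large class of diffusive equations from thick control supports}, ESAIM Control Optim.\ Calc.\ Var., 28 (2022); arXiv:2101.03772.

\bibitem{AK} F.~Antonelli and A.~Kohatsu-Higa, {\it Densities of one-dimensional backward SDEs}, Potential Anal., 22 (2005), pp.~263--287.

\bibitem{BS} D.~Berger and R.~L.~Schilling, {\it On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357 (2026).

\bibitem{Be} A.~Beurling, {\it A minimum principle for positive harmonic functions}, Ann.\ Acad.\ Sci.\ Fenn.\ Ser.\ A I, 372 (1965).

\bibitem{Bo} J.-M.~Bony, {\it Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann.\ Inst.\ Fourier, 19 (1969), pp.~277--304.

\bibitem{BoS} S.~Bourguin and D.~C.~Schwarz, {\it Densities for scalar-valued BSDEs via unique continuation and backward uniqueness}, arXiv:2610.02106 (2026).

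\bibitem{dB} L.~de Branges, {\it Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{FF} M.~M.~Fall and V.~Felli, {\it Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm.\ Partial Differential Equations, 39 (2014), pp.~354--397.

\bibitem{Ga} J.~B.~Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ho} L.~H\"ormander, {\it Remarks on Holmgren's uniqueness theorem}, Ann.\ Inst.\ Fourier, 43 (1993), pp.~1223--1251.

\bibitem{In} A.~E.~Ingham, {\it A note on Fourier transforms}, J.\ London Math.\ Soc., 9 (1934), pp.~29--32.

\bibitem{JM} B.~Jaye and M.~Mitkovski, {\it Quantitative uniqueness properties for $L^2$ functions with fast decaying, or sparsely supported, Fourier transform}, Int.\ Math.\ Res.\ Not.\ (2022).

\bibitem{Ko} P.~Koosis, {\it The Logarithmic Integral I}, Cambridge University Press, 1988.

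\bibitem{MPR} T.~Mastrolia, D.~Possama\"i and A.~R\'eveillac, {\it Density analysis of BSDEs}, Ann.\ Probab., 44 (2016), pp.~2817--2857.

\bibitem{Ma} L.~Mattner, {\it Completeness of location families, translated moments, and uniqueness of charges}, Probab.\ Theory Related Fields, 92 (1992), pp.~137--149.

\bibitem{PZ} E.~Priola and J.~Zabczyk, {\it Densities for Ornstein--Uhlenbeck processes with jumps}, Bull.\ Lond.\ Math.\ Soc., 41 (2009), pp.~41--50.

\bibitem{Ri} M.~Riesz, {\it Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci.\ Math.\ (Szeged), 9 (1938), pp.~1--42.

\bibitem{Sa} K.~Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SY} K.~Sato and M.~Yamazato, {\it Operator-selfdecomposable distributions as limit distributions of processes of Ornstein--Uhlenbeck type}, Stochastic Process.\ Appl., 17 (1984), pp.~73--100.

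\bibitem{Si} T.~Simon, {\it Sur les petites d\'eviations d'un processus de L\'evy}, Potential Anal., 14 (2001), pp.~155--173.

\bibitem{Zh} Y.~Zhang, {\it Unique continuation estimates for the Kolmogorov equation in the whole space}, arXiv:1509.08292 (2015).

\end{thebibliography}

\end{document}
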